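# Greedy merging reconstructs ultrametric trees from noisy triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arunachaleswaran, De and Kannan proved that the topology of an ultrametric binary tree with $n$ leaves can be recovered from one noisy experiment per triple of leaves, provided its edges have length at least a constant times $\sqrt{\ln n/n}$. We give a one-page proof under the same hypotheses. The algorithm repeatedly merges the two clusters of highest score. Its analysis is one application of Hoeffding's inequality and one chain of inequalities. We also give short proofs of their two companion theorems, on edge lengths and on impossibility, and improve each by a factor of order $\sqrt{\ln n}$.

## 1. Model and results

Let $T$ be a rooted tree in which every internal node has two children. Its leaf set $L$ has size $n\ge4$. Edges have positive lengths, and every root-to-leaf path has length 1.

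A *clade* is the set of leaves below a node. We identify the $2n-1$ nodes with their clades, so singletons and $L$ are clades. The *topology* of $T$ is its set of clades. The *height* $h(V)$ is the distance from the node $V$ to any leaf below it. The distance between leaves $a,b$ is $d(a,b)=2h(V)$, where $V$ is the smallest clade containing both.

Any three leaves have pairwise distances $s,t,t$ with $s<t$. For each unordered triple we see the result of a single experiment. It returns the closest pair with probability $p(s,t)$, and each other pair with probability $(1-p(s,t))/2$. Experiments on different triples are independent.

The **general noise model** of [1] assumes only that, for some constant $\varepsilon>0$,

$$
p(s,t)>\frac13,\qquad \frac{\partial p}{\partial s}(s,t)\le-\varepsilon\qquad(0<s<t\le2). \tag{1}
$$

The **homogeneous model** is the special case $p(s,t)=t/(s+2t)$.

### Previous results

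Arunachaleswaran, De and Kannan [1] proved the following. We use the numbering of their arXiv version.

- **Topology (their main result, Theorem 1).** In the general model, suppose all edges have length at least $\tau\sqrt{\ln n/n}$ for a large enough constant $\tau$. Then a polynomial-time algorithm recovers the topology with probability at least $1-1/n$.
- **Edge lengths (Theorem 2).** In the homogeneous model, if all edges have length at least $\tau\ln n/\sqrt n$, their lengths can be estimated to within $O(\ln n/\sqrt n)$.
- **Impossibility (Theorem 3).** In the homogeneous model, the topology cannot be reliably recovered if edges may be as short as $\rho/\sqrt n$, for a small constant $\rho$.

Their proof of the main theorem uses three subroutines. The first builds "base" and "pivot" subtrees of about $\sqrt n$ leaves. The second partitions the other leaves relative to these subtrees. The third resolves parts for which linearly many outside leaves are available. A recursion, with quotient trees and changes of base, combines them.

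I know of no other proof of this theorem. Related work treats different settings: noiseless experiments [2], repeatable experiments with a fixed error rate [3], planted balanced hierarchies [4], and approximate recovery from quartets [5].

### The algorithm

Let $Y(a,b;x)$ be 1 if the experiment on $\{a,b,x\}$ returns $\{a,b\}$, and 0 otherwise. For disjoint nonempty sets $A,B\subset L$, define

$$
S(A,B)=\frac1{|A||B|}\sum_{a\in A}\ \sum_{b\in B}\ \sum_{x\notin A\cup B}\Bigl(Y(a,b;x)-\frac13\Bigr).
$$

> **Algorithm.** Start with the partition of $L$ into singletons. While there is more than one block, merge two blocks $A,B$ that maximize $S(A,B)$. Output all sets that were ever blocks.

The algorithm has no parameters. It does not need to know $p$, $\varepsilon$ or any bound on the edge lengths.

**Theorem 1.** *In the general noise model, suppose every edge between two internal nodes has length at least $w>0$. The algorithm can be run in $O(n^3)$ arithmetic operations, and it outputs the topology of $T$ except with probability at most*

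$$
4n^2\exp\bigl(-2\varepsilon^2w^2(n-2)\bigr).
$$

*In particular, if $w\ge(2/\varepsilon)\sqrt{\ln n/n}$, the failure probability is at most $4/n^2\le1/n$.*

This is the main theorem of [1] at full strength, with the explicit constant $\tau=2/\varepsilon$. The running time is linear in the number of experiments.

### What is new, and what is borrowed

Greedy merging by triple counts appears in Wu's Best-Pair-Merge-First heuristic [6]; see also [7]. Averaging over $A\times B$ is the idea of average linkage [8], which is applied to comparison data in [4].

The first subroutine of [1] (their Lemma 3) also merges greedily. From it I take the idea of comparing a wrong pair with a deeper pair of siblings. That subroutine uses uncentered counts and one representative per block, and it stops when a block reaches size $\sqrt n$.

The new point is that two changes to the score make greedy merging correct all the way to the root.

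1. **Averaging over $A\times B$.** Every score that matters then rests on at least $n-2$ experiments, whatever the block sizes.
2. **Subtracting $1/3$.** When a wrong pair is compared with a deeper sibling pair, some leaves $x$ enter only one of the two scores. In [1] these leaves form an error term, controlled by keeping blocks small. After centering, each of them favors the sibling pair in expectation.

The base and pivot trees, the other two subroutines and the recursion are then unnecessary.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4, which it does not use, sharpen the two companion theorems. The only result we quote is the following.

**Hoeffding's inequality [9].** *Let $\bar Z$ be the average of $N$ independent random variables, each taking values in an interval of length $\ell$. For $\delta>0$, each of the events $\bar Z\ge\mathbb E\bar Z+\delta$ and $\bar Z\le\mathbb E\bar Z-\delta$ has probability at most $\exp(-2N\delta^2/\ell^2)$.*

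## 2. Proof of Theorem 1

Put $\eta=\varepsilon w$ and $g(a,b;x)=\mathbb E\,Y(a,b;x)-\frac13$.

**Step 1: one experiment.** By (1) and the mean value theorem,

$$
p(s',t)\ge p(s,t)+\varepsilon(s-s')\qquad(0<s'<s<t). \tag{2}
$$

Using $p(s,t)>\frac13$ and letting $s\uparrow t$ gives $p(s',t)\ge\frac13+\varepsilon(t-s')$.

The heights of two distinct nested non-singleton clades differ by at least $w$. So the two distances occurring in any triple differ by at least $2w$, and the closest pair is returned with probability at least $\frac13+2\eta$. The other two pairs share the remaining probability equally. Hence

$$
\begin{aligned}
g(a,b;x)&\ge2\eta&&\text{if }\{a,b\}\text{ is the closest pair in }\{a,b,x\},\\
g(a,b;x)&\le-\eta&&\text{otherwise.}
\end{aligned}\tag{3}
$$

**Step 2: concentration.** Let $A,B$ be disjoint clades such that $X=L\setminus(A\cup B)$ is nonempty. All leaves of a clade are equally far from any given leaf outside it. So for $x\in X$, the value $g(a,b;x)$ does not depend on the choice of $a\in A$ and $b\in B$. For any such choice,

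$$
\mathbb E\,S(A,B)=\sum_{x\in X}g(a,b;x).
$$

The quantity $S(A,B)/|X|$ is an average of $|A||B||X|$ variables with values in $[-\frac13,\frac23]$. They come from distinct triples, so they are independent. Positive integers satisfy $ij\ge i+j-1$, and using this twice gives

$$
|A||B||X|\ge|A|+|B|+|X|-2=n-2.
$$

By Hoeffding's inequality, except with probability at most $2e^{-2\eta^2(n-2)}$,

$$
\sum_{x\notin A\cup B}\bigl(g(a,b;x)-\eta\bigr)\ \le\ S(A,B)\ \le\sum_{x\notin A\cup B}\bigl(g(a,b;x)+\eta\bigr). \tag{4}
$$

The fixed tree $T$ has fewer than $2n^2$ unordered pairs of clades. So (4) holds for all such pairs $A,B$ at once, except with the probability stated in the theorem. Assume that it does. The rest of the proof is deterministic.

**Step 3: every merge joins siblings.** Suppose that all current blocks are clades, as they are at the start. We show that two blocks $A,B$ that are not siblings cannot maximize $S$.

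Let $V$ be the smallest clade containing $A\cup B$. Cut $T$ off below each block, obtaining a binary tree whose leaves are the blocks. In this tree, let $U$ be a deepest internal node in the subtree rooted at $V$. Its children $A',B'$ are blocks. Since $A,B$ are not siblings, $U\subsetneq V$.

Fix $a\in A$, $b\in B$, $a'\in A'$, $b'\in B'$, and write $g_x=g(a,b;x)$ and $g'_x=g(a',b';x)$. We have three facts.

- **(i)** If $x\in V\setminus(A\cup B)$, then $x$ lies in the same child of $V$ as one of $a,b$, while $a,b$ lie in different children. So $\{a,b\}$ is not the closest pair, and $g_x+\eta\le0$ by (3).
- **(ii)** If $x\notin V$, then $x$ is equally far from $a,b,a',b'$, and $d(a',b')+2w\le d(a,b)<d(a,x)$. So $g_x+\eta\le g'_x-\eta$ by (2).
- **(iii)** If $x\in V\setminus U$, then $\{a',b'\}$ is the closest pair in $\{a',b',x\}$. So $g'_x-\eta>0$ by (3). At least one such $x$ exists.

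Applying (4), (i), (ii), (iii) and (4), in that order,

$$
S(A,B)\le\sum_{x\notin A\cup B}(g_x+\eta)
\le\sum_{x\notin V}(g_x+\eta)
\le\sum_{x\notin V}(g'_x-\eta)
<\sum_{x\notin U}(g'_x-\eta)
\le S(A',B').
$$

Thus the algorithm merges two siblings, and their union is again a clade. By induction, all $2n-1$ sets that it outputs are clades, so they are exactly the clades of $T$.

**Running time.** For distinct blocks $A,B,C$, store the sum of $Y(a,b;x)$ over $A\times B\times C$. The initial table has $O(n^3)$ entries. A merge creates $O(n^2)$ entries, each the sum of two old ones. It also creates $O(n)$ new scores, each computable from $O(n)$ entries. The other scores do not change, and finding the maximum takes $O(n^2)$ comparisons. There are $n-1$ merges, so the total cost is $O(n^3)$. ∎

## 3. Edge lengths

From now on we work in the homogeneous model. Here $\frac13<p<\frac12$ and

$$
\frac1{9t}\ \le\ -\frac{\partial p}{\partial s}=\frac{t}{(s+2t)^2}\ \le\ \frac1{4t}. \tag{5}
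$$

Since $t\le2$, condition (1) holds with $\varepsilon=1/18$.

**Theorem 2.** *In the homogeneous model, given the topology, one can estimate all edge lengths to within $240\sqrt{\ln n/n}$ in polynomial time, except with probability at most $3/n^2$.*

Suppose all edges have length at least $36\sqrt{\ln n/n}$. By Theorem 1 and a union bound, we then obtain both the topology and these estimates with probability at least $1-7/n^2$. This improves both the hypothesis and the error in Theorem 2 of [1] by a factor of order $\sqrt{\ln n}$. The idea is to clear the denominator of $p$, which gives an equation that is linear in the heights.

**Proof.** Put $\delta=6\sqrt{\ln n/n}$. We may assume $\delta\le\frac14$, since otherwise the permitted error $40\delta$ exceeds 1. It suffices to estimate every height to within $20\delta$. Set $\hat h(L)=1$, and set $\hat h=0$ on singletons.

Call a clade *heavy* if it has more than $n/2$ leaves, and *light* otherwise. For a clade $V\ne L$ with children $A,B$, define a set $X\subseteq L\setminus V$ as follows. For $x\in X$, let $W_x$ be the smallest clade containing $V\cup\{x\}$.

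- If $V$ is heavy, let $X$ be the child of the root that does not contain $V$. Then every $W_x$ equals $L$, and $|A||B|\ge|V|-1\ge(n-1)/2$.
- If $V$ is light, let $X$ be the complement of the largest light clade containing $V$. Then every $W_x$ is heavy, and $|X|\ge n/2$.

Write $Y=Y(a,b;x)$, and let $\langle\cdot\rangle$ denote the average over $(a,b,x)\in A\times B\times X$. In both cases this average involves at least $(n-1)/2$ independent experiments. Treating heavy clades first, set

$$
\hat h(V)=\frac{\langle\,\hat h(W_x)(1-2Y)\,\rangle}{\langle Y\rangle},
$$

or $\hat h(V)=0$ if the denominator vanishes.

We have $\mathbb EY=h(W_x)/(h(V)+2h(W_x))>\frac13$. Hence the variables

$$
Z=h(W_x)(1-2Y)-h(V)Y
$$

have mean zero. They take values in $[-2,1]$. By Hoeffding's inequality, $|\langle Z\rangle|\le\delta$ and $\langle Y\rangle\ge\frac14$, except with probability at most

$$
2e^{-(n-1)\delta^2/9}+e^{-(n-1)/144}\le3e^{-(n-1)\delta^2/9}\le3n^{-3}.
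$$

So both bounds hold for every $V$, except with probability at most $3/n^2$. In that event, since $|1-2Y|=1$,

$$
|\hat h(V)-h(V)|
=\frac{\bigl|\langle Z\rangle+\langle(\hat h(W_x)-h(W_x))(1-2Y)\rangle\bigr|}{\langle Y\rangle}
\le4\delta+4\max_{x\in X}|\hat h(W_x)-h(W_x)|.
$$

For heavy $V$ the maximum is zero, so the error is at most $4\delta$. For light $V$ it is therefore at most $20\delta$. ∎

## 4. The threshold is tight

The lower bound in [1] swaps two leaves in a three-leaf clade. We use about $n/3$ copies of that construction, together with the standard second-moment argument for testing many hypotheses (see [10, Chapter 2]). This shows that the edge-length condition in Theorem 1 is optimal up to a constant factor.

**Theorem 3.** *Let $n$ be sufficiently large and $w=\frac13\sqrt{\ln n/n}$. In the homogeneous model, for every algorithm there is a tree, with all edges of length at least $w$, whose topology the algorithm finds with probability at most $2n^{-1/6}$.*

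**Proof.** Take $k=\lfloor n/3\rfloor\ge n/4$ disjoint triples $\{a_i,b_i,c_i\}$. Make each triple a clade of height $\frac12$, and make $\{a_i,b_i\}$ a clade of height $\frac12-w$. Join these $k$ trees and any leftover leaves by a balanced binary tree whose internal nodes at depth $j$ have height $1-jw$. Call the result $T_0$. Since $w\ln n\to0$, all its edges have length at least $w$ when $n$ is large.

For $1\le i\le k$, let $T_i$ be $T_0$ with the labels $b_i$ and $c_i$ exchanged. This swaps the distances $d(a_i,b_i)=1-2w$ and $d(a_i,c_i)=1$, and changes no others. So fewer than $2n$ experiments are affected. In each of them, every outcome probability changes by at most $w/2$:

- On $\{a_i,b_i,c_i\}$, two probabilities that differ by $w/(3-2w)\le w/2$ are exchanged.
- On any other affected triple, the closest pair and the distance $t\ge1$ are unchanged, while $s$ changes by $2w$. The bound follows from (5).

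Let $P_i$ be the joint law of the experiments and the algorithm's random bits under $T_i$, and let $R_i=dP_i/dP_0$. Consider an affected experiment, with outcome probabilities $q_1,q_2,q_3$ under $T_0$ and $r_1,r_2,r_3$ under $T_i$. Every $q_j$ is at least $\frac14$, so

$$
\sum_j\frac{r_j^2}{q_j}=1+\sum_j\frac{(r_j-q_j)^2}{q_j}\le1+3w^2.
$$

By independence, $\mathbb E_0R_i^2\le(1+3w^2)^{2n}\le e^{6nw^2}=n^{2/3}$.

Let $E_i$ be the event that the algorithm outputs the topology of $T_i$. The events $E_1,\dots,E_k$ are disjoint, so $P_0(E_i)\le1/k\le4/n$ for some $i$. For this $i$, the Cauchy–Schwarz inequality gives

$$
P_i(E_i)=\mathbb E_0[R_i\mathbf 1_{E_i}]\le\sqrt{n^{2/3}\cdot4/n}=2n^{-1/6}.\qquad∎
$$
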